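\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Algebraic independence of values of non-lacunary series with comparable exponents and arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be a Pisot or Salem number. We prove the algebraic independence of values $\sum_m a(m)\beta^{-\lfloor w(m)\rfloor}$, where $w(m)$ runs through all functions $x\exp((\log m)^{1+y}(\log\log m)^z)$ of superpolynomial growth. The exponents may have the same order of magnitude, and the coefficients may change sign or vanish. For example, the numbers
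\[\sum_{m=3}^{\infty}\beta^{-\lfloor x m^{\log m}\rfloor},\qquad
\sum_{m=3}^{\infty}(-1)^m\beta^{-\lfloor x m^{\log m}\rfloor}\qquad(x>0)\]
are algebraically independent. So are the values of Kaneko's series $\xi(y,z;X)$ and of all their derivatives at all the points $\beta^{-1},\beta^{-2},\ldots$. The proof uses the determinant method and Ax's theorem. We also replace a condition on $\rho$ which is quadratic in $A$ by $\rho>A$ in Kaneko's linear independence theorem for the first $A$ powers of $\sum_m\beta^{-\lfloor m^\rho\rfloor}$.
\end{abstract}

\section{Introduction}
We write $\N$ for the set of nonnegative integers and $\lfloor x\rfloor$ for the integral part of $x$. The symbols $O,o,\ll,\gg,\asymp,\sim$ are the usual ones. For $\mathcal{A}\subset\N$ put $\lambda(\mathcal{A};N):=\mathrm{Card}(\mathcal{A}\cap[0,N))$. We call $\mathcal{A}$ \emph{thin} if $\lambda(\mathcal{A};N)=O(N^{\eps})$ for every $\eps>0$. The set of sums of $k$ elements of $\mathcal{A}$ is $k\mathcal{A}$, with $0\mathcal{A}:=\{0\}$. The support of $f(X)=\sum t(n)X^n$ is $S(f):=\{n\mid t(n)\neq0\}$.

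Let $\alpha$ be algebraic with $0<|\alpha|<1$. Much is known about $\sum_m\alpha^{w(m)}$ when the series is lacunary, that is, when $\liminf w(m+1)/w(m)>1$. Such a value is transcendental by Corvaja and Zannier \cite{CZ}. Shiokawa's criterion \cite{Shi} gives the algebraic independence of the numbers
\begin{equation}\label{eq:gap}
\sum_m\alpha^{\lfloor x\,m!\rfloor}\qquad(x>0).
\end{equation}
Nishioka \cite{Nis} and Tanaka \cite{Tan} treated exponents $k^m$ and $\lfloor xk^m\rfloor$ by Mahler's method.

When $w(m+1)/w(m)\to1$, the available criteria concern $\alpha=\beta^{-1}$, where $\beta$ is a Pisot or Salem number. This means that $\beta>1$ is an algebraic integer whose other conjugates lie in the closed unit disc. These criteria need nonnegative coefficients, and they tell two series apart by the growth of their exponents or of their coefficients. In this paper we remove both restrictions for the sequences studied by Kaneko \cite{K19}.

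Section 2 recalls the earlier results, and Section 3 states ours. Section 4 contains the criteria, from which the main results are deduced in Section 5. The criteria are proved in Section 6.

\section{Known results on non-lacunary series}
In this section $\beta$ is a Pisot or Salem number. Following \cite{K19}, put
\[\Theta:=\{(y,z)\in\R^2\mid y>0,\text{ or }y=0\text{ and }z>0\}\]
and, for $(y,z)\in\Theta$ and $R>e$,
\[\varphi(y,z;R):=\exp\bigl((\log R)^{1+y}(\log\log R)^z\bigr),\qquad
\xi(y,z;X):=1+\sum_{m=3}^{\infty}X^{\lfloor\varphi(y,z;m)\rfloor}.\]
Kaneko \cite[Theorems 3.1, 3.2 and 3.5]{K19}, extending his work \cite{K12} on integral bases, proved the algebraic independence of each of the following:
\begin{enumerate}
\item the numbers $\xi(y,0;\beta^{-1})$ with $y\geq1$;
\item any two of the numbers $\xi(y,z;\beta^{-1})$;
\item one number $\xi(y,z;\beta^{-1})$ and one number $\sum_m\beta^{-\lfloor x^m\rfloor}$ with $x>1$.
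\end{enumerate}
Series whose coefficients have different orders of growth are considered in \cite{K17}. Recently Kaneko, Oshima and Tsurumaki \cite{KOT} combined the two approaches for three series with positive coefficients. Two of them have a common support, and the ratio of their coefficients tends to infinity. The third is much sparser. None of these results gives an analogue of (\ref{eq:gap}), or compares the values of one series at $\beta^{-1}$ and $\beta^{-2}$.

For exponents of polynomial growth, put $\gamma(\rho;X):=\sum_{m\geq0}X^{\lfloor m^\rho\rfloor}$. If $\rho>A$, then $\gamma(\rho;\beta^{-1})$ is not algebraic of degree at most $A$ over $\Q(\beta)$. See \cite{Erd,BBCP} for integral bases and \cite{K16} in general. Let $\mathcal{F}$ be the class of power series $g$ with bounded nonnegative integral coefficients such that $S(g)$ is thin and, for some constant $C$, meets $[R,CR]$ for all large $R$. By \cite[Theorem 3.7]{K19}, for $g\in\mathcal{F}$ the numbers
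\begin{equation}\label{eq:lin}
\gamma(\rho;\beta^{-1})^{k_1}g(\beta^{-1})^{k_2}\qquad(k_1,k_2\in\N,\ k_1\leq A)
\end{equation}
are linearly independent over $\Q(\beta)$ once $\rho$ exceeds a certain threshold. The threshold is $A$ for $A\leq3$. It is $5.27\ldots$, $8.94\ldots$, $13.6\ldots$ for $A=4,5,6$, and is asymptotic to $A^2/2$.

\section{Main results}
\subsection{Results on algebraic independence}
Let $\Phi$ be the set of functions $w(R)=x\,\varphi(y,z;R)$ with $x>0$ and $(y,z)\in\Theta$. For each $w\in\Phi$ we fix any sequence of nonnegative integers
\[n_w(m)=w(m)+O(1)\qquad(m\geq3).\]
A \emph{coefficient sequence} is a sequence of integers $a=(a(m))_{m\geq3}$ with $\log(2+|a(m)|)=O(m^C)$ for some $C$. We put
\[f(w,a;X):=\sum_{m=3}^{\infty}a(m)X^{n_w(m)}.\]
A set of coefficient sequences is \emph{admissible} if any distinct members $a_1,\ldots,a_r$ satisfy at least one of the following conditions, in which linear combinations are taken over $\Q$.
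\begin{itemize}
\item[(A)] The $a_i$ are bounded, and no nontrivial linear combination of them has thin support.
\item[(B)] There are $\delta>0$ and infinitely many $M$ such that every nontrivial linear combination of the $a_i$ is nonzero for at least $M^\delta$ integers $m\leq M$.
\end{itemize}

We call $\sum t(n)X^n\in\Z[[X]]$ \emph{tame} if $\log(2+|t(n)|)=O(n^\eps)$ for every $\eps>0$. The tame series form a ring which contains every $f(w,a;X)$. Let $\mathcal{L}$ be the subring of tame series $g$ with $\lambda(S(g);N)=O((\log N)^C)$ for some $C$, and set
\[\mathbb{L}_\beta:=\Q\bigl(g(\beta^{-1})\mid g\in\mathcal{L}\bigr).\]
This field contains $\beta$ and the values at $\beta^{-1}$ of all tame lacunary series.

\begin{thm}\label{thm:main}
Let $\beta$ be a Pisot or Salem number. For each $w\in\Phi$, let $\mathcal{A}_w$ be an admissible set, possibly empty. Then the numbers
\[f(w,a;\beta^{-1})\qquad(w\in\Phi,\ a\in\mathcal{A}_w)\]
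are algebraically independent over $\mathbb{L}_\beta$.
\end{thm}

In the two corollaries below, $\beta$ is any Pisot or Salem number. The case $j=0$, $k=1$ of the first already contains the statements 1--3 of Section 2.

\begin{cor}\label{cor:der}
Let $\xi^{(j)}$ denote the $j$-th derivative with respect to $X$. The numbers
\[\xi^{(j)}(y,z;\beta^{-k})\qquad\bigl((y,z)\in\Theta,\ j=0,1,\ldots,\ k=1,2,\ldots\bigr)\]
are algebraically independent over $\mathbb{L}_\beta$.
\end{cor}

\begin{cor}\label{cor:sign}
Let $\mu$ be the M\"obius function, and let $p$ run through the odd primes. As $w$ runs through $\Phi$, the numbers
\[\sum_{m\geq3}\beta^{-\lfloor w(m)\rfloor},\quad
\sum_{m\geq3}(-1)^m\beta^{-\lfloor w(m)\rfloor},\quad
\sum_{m\geq3}\mu(m)\beta^{-\lfloor w(m)\rfloor},\quad
\sum_{p}\beta^{-\lfloor w(p)\rfloor}\]
form an algebraically independent family over $\mathbb{L}_\beta$.
\end{cor}

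\begin{rem}
Theorem \ref{thm:main} also contains \cite[Theorem 1]{KOT}, because positive sequences with $a_1(m)/a_2(m)\to\infty$ satisfy (B). Otherwise, for every large $M$, the ratio would take a single value for all but $\sqrt M$ of the $m\leq M$. That value could not change from $M$ to $M+1$, so the ratio would not tend to infinity.
\end{rem}

\begin{rem}
One cannot replace ``thin'' by ``finite'' in (A). Fix $w\in\Phi$. Since $w(m+1)/w(m)\to1$, for each $j$ the open set of $x>1$ with $0<xw(m)-\lfloor w(m')\rfloor<1$ for some $m,m'\geq j$ is dense in $(1,\infty)$. By Baire's theorem there is $x>1$ for which $\sum X^{\lfloor w(m)\rfloor}$ and $\sum X^{\lfloor xw(m)\rfloor}$ have an infinite subseries in common.
\end{rem}

At a general algebraic point we obtain independence in at least one completion.

\begin{thm}\label{thm:place}
Let $\alpha\neq0$ be an algebraic number which is not a root of unity, and let the sets $\mathcal{A}_w$ be admissible. Then $K=\Q(\alpha)$ has a place $v$ with $|\alpha|_v<1$ such that the elements $f(w,a;\alpha)$ of $K_v$, where $w\in\Phi$ and $a\in\mathcal{A}_w$, are algebraically independent over $\Q$.
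\end{thm}

Only one place has $|\alpha|_v<1$ when, for instance, $\alpha=(1+i)^{-1}$ or $\alpha$ is a prime number. When there are several, the proof does not select one. Thus for $\alpha=2/3$ we get independence in $\R$ or in $\Q_2$, and the real case alone is not settled.

\subsection{Results on linear independence}
\begin{thm}\label{thm:lin}
Let $A$ be a positive integer and $\rho>A$. For every $g\in\mathcal{F}$ and every Pisot or Salem number $\beta$, the numbers (\ref{eq:lin}) are linearly independent over $\Q(\beta)$.
\end{thm}

This is the range obtained in \cite{K16} for the powers of $\gamma(\rho;\beta^{-1})$ alone. We do not prove that $\gamma(\rho;\beta^{-1})$ is transcendental.

\section{Criteria for algebraic and linear independence}
Let $\alpha$ and $K$ be as in Theorem \ref{thm:place}. Each absolute value $|\cdot|_v$ is taken to extend a standard absolute value of $\Q$. The set $\mathcal{V}$ of places with $|\alpha|_v<1$ is finite, and it is nonempty by the product formula and Kronecker's theorem. We call a series $h$ \emph{null} if $h(\alpha)=0$ in $K_v$ for every $v\in\mathcal{V}$. If $\alpha=\beta^{-1}$ with $\beta$ Pisot or Salem, then $\mathcal{V}$ consists of the given real place, and null just means $h(\beta^{-1})=0$.

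Our first criterion allows a relation to be differentiated.

\begin{thm}\label{thm:cri1}
Let $f_i=\sum t_i(n)X^n$ $(1\leq i\leq r)$ be tame, and put $S:=\bigcup_iS(f_i)$. Let $P(Y_1,\ldots,Y_r)$ be a polynomial of total degree at most $D$ whose coefficients are tame series supported in a set $T$. Call an integer $n$ \emph{isolated} if $[n-\sqrt n,n+\sqrt n]$ contains no number
\[b+s_1+\cdots+s_k\qquad(b\in T,\ 0\leq k\leq D,\ s_1,\ldots,s_k\in S\setminus\{n\}).\]
Assume that there is a sequence of $r$-tuples $(n_1,\ldots,n_r)$ of isolated integers along which $N:=\min_jn_j\to\infty$ and
\begin{equation}\label{eq:span}
\det\bigl(t_i(n_j)\bigr)\neq0,\qquad \log\max_{i,j}|t_i(n_j)|=o(\sqrt N).
\end{equation}
If $P(f_1,\ldots,f_r)$ is null, then $(\partial P/\partial Y_i)(f_1,\ldots,f_r)$ is null for every $i$.
\end{thm}

Terms surrounded by long runs of zeros were used for transcendence by Knight \cite{Kni}; see also \cite{Erd,BBCP}. Differentiating a relation of least degree is a familiar device for gap series. The difficulty here is to find isolated terms. Counting does not produce them, because there are far more sums than terms. The next theorem supplies them.

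We order $\Phi$ by writing $w\preceq w'$ if $w(R)\leq w'(R)$ for all large $R$. This is a total order, namely the lexicographic order of the triples $(y,z,x)$.

\begin{thm}\label{thm:cri2}
Let $k\geq0$, and let $w_0,\ldots,w_k\in\Phi$, not necessarily distinct, satisfy $w_0\preceq w_l$ for all $l$. Let $T\subset\N$ satisfy $\lambda(T;N)=O((\log N)^C)$ for some $C$. Consider the inequality
\begin{equation}\label{eq:ineq}
\Bigl|w_0(m_0)-b-\sum_{l=1}^kw_l(m_l)\Bigr|\leq w_0(m_0)^{2/3}
\end{equation}
in $b\in T$ and integers $m_0,\ldots,m_k\geq3$ with $(w_l,m_l)\neq(w_0,m_0)$ for $1\leq l\leq k$. The values of $m_0$ in its solutions form a thin set.
\end{thm}

For linear independence we use the following criterion. In contrast with \cite[Theorem 4.1]{K19}, it has no hypothesis on the gaps of iterated sumsets.

\begin{thm}\label{thm:cri3}
Let $A$ be a positive integer and $g\in\mathcal{F}$. Let $f$ be a power series with bounded nonnegative integral coefficients. Assume the following.
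\begin{enumerate}
\item $\lambda(S(f);N)=O(N^{\vartheta})$ for some $\vartheta<1/A$.
\item For some $0<c<1$, the set $S(f)$ meets $[R-R^{1-c},R]$ for all large $R$.
\end{enumerate}
Then the numbers $f(\beta^{-1})^{k_1}g(\beta^{-1})^{k_2}$ $(k_1,k_2\in\N,\ k_1\leq A)$ are linearly independent over $\Q(\beta)$ for every Pisot or Salem number $\beta$.
\end{thm}

\section{Proof of the main results}
\subsection{Proof of the results on algebraic independence}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:place}]
Let $P$ be a polynomial over $\mathcal{L}$ in finitely many variables $Y_{w,a}$, where $a\in\mathcal{A}_w$. Let $P(f)$ be the series obtained by substituting $f(w,a;X)$ for $Y_{w,a}$. We claim that
\begin{equation}\label{eq:claim}
\text{if $P(f)$ is null, then every coefficient of $P$ is null.}
\end{equation}
For $\alpha=\beta^{-1}$ this is Theorem \ref{thm:main}. It also gives Theorem \ref{thm:place}. Indeed, if for each $v\in\mathcal{V}$ a nonzero integral polynomial $P_v$ vanished at the values in $K_v$, then $\prod_vP_v$ would contradict (\ref{eq:claim}).

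Take a counterexample $P$ of least total degree. After deleting monomials, we may assume that none of its coefficients is null. Clearly $P$ is not constant. Let $w_0$ be the least $w$ such that some $Y_{w,a}$ occurs in $P$. Let $Y_i=Y_{w_0,a_i}$ $(1\leq i\leq r)$ be the variables of $P$ belonging to $w_0$. We substitute the corresponding series for all other variables, and apply Theorem \ref{thm:cri1} with $f_i=f(w_0,a_i;X)$.

Suppose that $m_0$ is large and $n_{w_0}(m_0)$ is not isolated. Then $m_0$ occurs in a solution of one of finitely many inequalities (\ref{eq:ineq}), with $b$ in the support of a coefficient of the original $P$. By Theorem \ref{thm:cri2}, $n_{w_0}(m)$ is therefore isolated for all $m$ outside a thin set $E$. Since $w_0(m+1)-w_0(m)\to\infty$, we have $t_i(n_{w_0}(m))=a_i(m)$ for large $m$. Put $\mathbf{a}(m):=(a_1(m),\ldots,a_r(m))$.

In case (A), $\mathbf{a}(m)$ takes finitely many values. Those taken for infinitely many $m\notin E$ span $\Q^r$, since otherwise a nontrivial combination of the $a_i$ would have thin support. This gives (\ref{eq:span}).

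In case (B), let $M$ be large and as in that condition. Fewer than $M^\delta$ integers $m\leq M$ satisfy $m<M^\delta/2$ or $m\in E$. So the vectors $\mathbf{a}(m)$ for the remaining $m\leq M$ span $\Q^r$. For these $m$ we have $\log(2+|a_i(m)|)\ll M^C$, whereas $n_{w_0}(m)$ grows faster than any power of $M$. Again (\ref{eq:span}) holds.

Hence $(\partial P/\partial Y_1)(f)$ is null. The coefficients of $\partial P/\partial Y_1$ are positive integral multiples of coefficients of $P$. It is thus a counterexample of smaller degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:der}]
For $w=k\varphi(y,z;\cdot)$ take $n_w(m)=k\lfloor\varphi(y,z;m)\rfloor$ and $a_j(m)=\lfloor\varphi(y,z;m)\rfloor^j$ $(j\geq0)$. A nonzero polynomial of degree at most $J$ has at most $J$ roots, so (B) holds. Apart from the constant term when $j=0$, the number $f(w,a_j;\beta^{-1})$ is the value of $(X\,d/dX)^j\xi(y,z;X)$ at $\beta^{-k}$. These values are related to the ordinary derivatives by an invertible triangular transformation over $\Q(\beta)$.
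\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
We check (A). Suppose that $c_1+c_2(-1)^m+c_3\mu(m)+c_4\mathbf{1}_{\mathrm{prime}}(m)$ has thin support. The multiples of $4$ give $c_1+c_2=0$, and the odd multiples of $9$ give $c_1-c_2=0$. The numbers $2p$ then give $c_3=0$, and the primes give $c_4=0$.
\end{proof}

\subsection{Proof of the result on linear independence}
\begin{proof}[Proof of Theorem \ref{thm:lin}]
The support of $\gamma(\rho;X)$ has $O(N^{1/\rho})$ elements below $N$, and its gaps near $R$ have length $O(R^{1-1/\rho})$. Apply Theorem \ref{thm:cri3} with $\vartheta=1/\rho$ and $c=1/(2\rho)$.
\end{proof}

\section{Proof of the criteria}
\subsection{Proof of Theorem \ref{thm:cri1}}
We write $h[j]$ for the coefficient of $X^j$ in $h$. The following is a form of Liouville's inequality.

\begin{lem}\label{lem:gap}
Let $h$ be a linear combination of tame series whose coefficients are algebraic integers of $K$, and suppose that $h$ is null. Let $0<\eps<1$ and let $N$ be sufficiently large. If $0\leq n\leq N$ and $h[j]=0$ for $n<j\leq n+N^\eps$, then $\sum_{j\leq n}h[j]\alpha^j=0$.
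\end{lem}
\begin{proof}
Put $\tau:=\sum_{j\leq n}h[j]\alpha^{j-n}\in K$. For $v\notin\mathcal{V}$ we have $|\tau|_v\leq1$ if $v$ is finite, and $|\tau|_v\leq\exp(o(N^\eps))$ if $v$ is infinite. For $v\in\mathcal{V}$ we have $\tau=-\sum_{j>N^\eps}h[n+j]\alpha^j$ in $K_v$. In this sum $|h[n+j]|_v\leq\exp(o(j))$, so $|\tau|_v\leq|\alpha|_v^{N^\eps/2}$. The product formula forces $\tau=0$.
\end{proof}

Put $h:=P(f_1,\ldots,f_r)$ and $h_i:=(\partial P/\partial Y_i)(f_1,\ldots,f_r)$. Let $n$ be large and isolated, and put $f_i^*:=f_i-t_i(n)X^n$. Taylor's formula gives
\[h\equiv P(f_1^*,\ldots,f_r^*)+X^n\sum_{i=1}^rt_i(n)h_i\pmod{X^{2n}}.\]
The first series on the right has no term with exponent in $[n-\sqrt n,n+\sqrt n]$. Hence $h[j]=0$ for $n-\sqrt n\leq j<n$, and
\[h[n+j]=\sum_{i=1}^rt_i(n)h_i[j]\qquad(0\leq j\leq\sqrt n).\]
Lemma \ref{lem:gap} with $\eps=1/3$ shows that $\sum_{j<n}h[j]\alpha^j=0$. Thus $\sum_{j\geq0}h[n+j]\alpha^j=0$ in $K_v$ for every $v\in\mathcal{V}$. Estimating the terms with $j>\sqrt n$ by tameness, we get
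\[\Bigl|\sum_{i=1}^rt_i(n)h_i(\alpha)\Bigr|_v\ll\bigl(1+\max_i|t_i(n)|\bigr)|\alpha|_v^{\sqrt n/2}.\]
Take $n=n_1,\ldots,n_r$. The determinant in (\ref{eq:span}) is a nonzero integer of size $\exp(o(\sqrt N))$, so its absolute value at $v$ is at least $\exp(-o(\sqrt N))$. Cramer's rule gives
\[|h_i(\alpha)|_v\leq\exp\bigl(o(\sqrt N)\bigr)|\alpha|_v^{\sqrt N/2}.\]
Letting $N\to\infty$, we see that $h_i$ is null.\qed

\subsection{Proof of Theorem \ref{thm:cri2}}
We first show that many solutions of (\ref{eq:ineq}) would yield algebraic arcs along which the corresponding equation nearly holds to every order. We then pass to an exact identity of formal power series and rule it out.

The first part follows the determinant method of Bombieri and Pila \cite{BP} and Pila and Wilkie \cite{PW}. Habegger \cite{Hab} extended that method to points near a definable set. His counting theorem assumes a polynomially bounded structure, in which no member of $\Phi$ is definable, so we argue directly.

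\emph{Definable} means definable with parameters in the real exponential field, which is o-minimal \cite{Wil}. We use the following two results.
\begin{itemize}
\item[(PW)] \emph{Uniform parametrization} \cite{PW}, in the form of \cite[Theorem 1.3]{BD}. Given $r\geq1$ and a definable family of subsets of $[-1,1]^d$ with empty interior, each member is the union of a bounded number of images of $C^r$ maps $(0,1)^{d'}\to\R^d$, with $d'<d$, whose partial derivatives of order at most $r$ are bounded by $1$.
\item[(Ax)] \emph{Ax's theorem} \cite{Ax}. If $n\geq1$ and $\eta_1,\ldots,\eta_n\in t\C[[t]]$ are linearly independent over $\Q$, then $\C(\eta_1,\ldots,\eta_n,e^{\eta_1},\ldots,e^{\eta_n})$ has transcendence degree at least $n+1$ over $\C$.
\end{itemize}

\begin{lem}\label{lem:det}
Let $\eps>0$ and $d\geq1$, and let a definable family of subsets of $\R^d$ with empty interior be given. There is $B$ with the following property. For every large integer $M$ and every member $Z$ of the family, the points of $\Z^d\cap[0,M]^d$ within distance $M^{-B}$ of $Z$ lie on $O(M^\eps)$ hypersurfaces. Each hypersurface is defined by a nonzero integral polynomial of degree at most $B$ and height at most $M^B$. All constants are independent of $Z$.
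\end{lem}
\begin{proof}
Choose an integer $E$ so large that $r:=\lceil3dE/\eps\rceil$ and $J:=\binom{E+d}{d}$ satisfy $r^{d-1}\leq J/2$. Apply (PW) to the sets $(2M)^{-1}Z\cap[-1,1]^d$. Cut the domains of the maps into $O(M^\eps)$ cubes of side at most $M^{-\eps/d}$.

For $u\in\R^d$ let $\mathbf{v}(u)\in\R^J$ be the vector of monomials of degree at most $E$ in $u$. By Taylor's formula, on the image of one cube $\mathbf{v}$ stays within $O(M^{-3E})$ of a linear subspace of dimension at most $r^{d-1}$. If $B\geq3E$, the same is true of $\mathbf{v}(a/2M)$ for all integral points $a$ such that $a/2M$ is within $M^{-B}$ of this image. These vectors are bounded, so the determinant of any $J$ of them is $O(M^{-3EJ/2})$. It also lies in $(2M)^{-EJ}\Z$, and hence vanishes for large $M$.

The integral vectors $\mathbf{v}(a)$ therefore do not span $\R^J$. Cramer's rule gives a nonzero integral vector of size $O(M^{EJ})$ orthogonal to all of them. We may take $B=3EJ$.
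\end{proof}

In the rest of this subsection $M$ runs through an infinite set of positive integers. A sequence indexed by $M$ is \emph{moderate} if it is $O(M^C)$ for some $C$, and \emph{negligible} if it is $O(M^{-C})$ for every $C$. Put $\Omega:=(2.9,\infty)^{k+1}$, with coordinates $\mathbf{x}=(x_0,\ldots,x_k)$.

\begin{lem}\label{lem:arc}
Let $F(b;\mathbf{x})$ be a definable function on $\R\times\Omega$ which is analytic in $\mathbf{x}$. Let $\delta>0$ and $b_M\in\R$. Let $\mathcal{P}_M$ be a set of at least $M^\delta$ integral points of $[3,M]^{k+1}$ with distinct $0$-th coordinates. Suppose that $\max_{\mathcal{P}_M}|F(b_M;\cdot)|$ is negligible. Then, along a subsequence, there are real analytic germs $\mathbf{x}_M(t)$ at $t=0$, with $\mathbf{x}_M(0)\in\mathcal{P}_M$ and $x_{M,0}(t)=x_{M,0}(0)+t$, such that:
\begin{enumerate}
\item each component satisfies a nonzero polynomial equation $Q(t,x_{M,l}(t))=0$ of degree bounded independently of $M$;
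\item for each $j$, the $j$-th Taylor coefficient of $\mathbf{x}_M(t)$ is moderate;
\item for each $j$, the $j$-th Taylor coefficient of $F(b_M;\mathbf{x}_M(t))$ is negligible.
\end{enumerate}
\end{lem}
\begin{proof}
We may pass to a subsequence, shrink the sets $\mathcal{P}_M$ and decrease $\delta$. Let $d$ be the least integer for which we can thus arrange that $\mathcal{P}_M\subset V_{\omega_M}$. Here $(V_\omega)$ is required to be a semialgebraic family, defined over $\Q$, of subsets of $\Omega$ of dimension at most $d$, and $\omega_M$ is a moderate sequence of integral parameter vectors. The constant family $\Omega$ shows that $d$ exists.

Decompose the total space of the family into analytic semialgebraic cells defined over $\Q$ (see \cite{BCR,vdD}), with the variables in the order $\omega,x_0,\ldots,x_k$. By the pigeonhole principle we may assume that the total space is one cell. Its nonempty fibres have dimension exactly $d$, by minimality. There is then a projection $\pi$ onto $d$ of the coordinates which maps each $V_\omega$ bijectively onto an open set $U_\omega\subset\R^d$, with analytic inverse $\Gamma_\omega$. One of these coordinates is $x_0$, because $x_0$ is not constant on $\mathcal{P}_M$. Put
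\[H_j(u):=(\partial/\partial x_0)^jF(b;\Gamma_\omega(u))\qquad(u\in U_\omega).\]
We claim that, with $(b,\omega)=(b_M,\omega_M)$ and for all $j\geq0$ and $C,\eps>0$,
\begin{equation}\label{eq:few}
\mathrm{Card}\{\mathbf{m}\in\mathcal{P}_M\mid|H_j(\pi\mathbf{m})|>M^{-C}\}=O(M^\eps).
\end{equation}

For $j=0$ this holds by hypothesis. Suppose that it holds for $j$ and fails for $j+1$. Then there are $C,\eps>0$ and infinitely many $M$ for which at least $M^{3\eps}$ points satisfy $|H_{j+1}(\pi\mathbf{m})|>M^{-C}$. The open sets
\[U':=\{u\in U_\omega\mid|H_j(u)|<\eta,\ |H_{j+1}(u)|>\eta'\}\]
form a definable family with parameters $b,\omega,\eta,\eta'$. Their boundaries have empty interior. Let $B$ be given by Lemma \ref{lem:det} for the family of boundaries, and then take $\eta'=M^{-C}$ and $\eta=M^{-B-C}/2$.

By the mean value theorem, a segment in $U'$ parallel to the $x_0$-axis has length less than $M^{-B}$. So every point of $U'$ is within $M^{-B}$ of the boundary. By the inductive hypothesis, at least $M^{3\eps}/2$ points of $\mathcal{P}_M$ project into $U'$. Lemma \ref{lem:det} puts at least $M^\eps$ of them on one hypersurface $Q(\pi\mathbf{x})=0$, where $Q\neq0$ has bounded degree and moderate integral coefficients. Adjoining these coefficients to $\omega$ gives a family with fibres of dimension less than $d$. This contradiction proves (\ref{eq:few}).

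By (\ref{eq:few}), for each $n$ and all sufficiently large $M$ there is $\mathbf{m}\in\mathcal{P}_M$ with $|H_j(\pi\mathbf{m})|\leq M^{-n}$ for all $j\leq n$. Choose one such pair $(M,\mathbf{m})$ for each $n$, with $M$ increasing. Put $\mathbf{x}_M(t):=\Gamma_{\omega_M}(\pi\mathbf{m}+(t,0,\ldots,0))$. The third assertion follows.

Finally, let $\chi$ be any semialgebraic function defined over $\Q$. Its graph is described by sign conditions on finitely many integral polynomials $Q_i(p,Y)$. For each $p$ in its domain, some $Q_i(p,\cdot)$ is nonzero and vanishes at $\chi(p)$, since the graph contains no vertical interval. Applied to the components of $\Gamma$, this fact and analyticity give the first assertion. It also shows that $|\chi(p)|\leq(2+|p|)^{O(1)}$ at integral points $p$. Applied to the derivatives of $\Gamma$ at $p=(\omega_M,\pi\mathbf{m})$, this gives the second assertion.
\end{proof}

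The next lemma excludes the limiting identity.

\begin{lem}\label{lem:fun}
Let $\K$ be a field containing $\R$. For $0\leq l\leq k$, let $(y_l,z_l)\in\Theta$, let $L_l,\Lambda_l,p_l\in\K^\times$, and let $X_l\in1+t\K[[t]]$ be algebraic over $\K(t)$, with $X_0\neq1$. Define formal power series
\begin{gather*}
u_l:=\log X_l,\qquad v_l:=\log(1+u_l/L_l),\qquad \mu_l:=\log(1+v_l/\Lambda_l),\\
\nu_l:=(1+y_l)v_l+z_l\mu_l,\qquad\phi_l:=p_le^{\nu_l},\\
\psi_*:=p_0-\phi_0,\qquad\psi_l:=(\phi_l-p_l)-(\phi_0-p_0).
\end{gather*}
Suppose that, for some $c_*,c_1,\ldots,c_k\in\K$,
\begin{equation}\label{eq:id}
c_*e^{\psi_*}+\sum_{l=1}^kc_le^{\psi_l}=1.
\end{equation}
Then $(y_l,z_l,p_l)=(y_0,z_0,p_0)$ for some $l\geq1$.
\end{lem}
\begin{proof}
In characteristic zero, the coefficients of an algebraic power series lie in a finitely generated field. So all the data lie in such a field. We embed it in $\C$, fixing the $y_l$ and $z_l$. Thus we may assume that $\K=\C$, and then all the series converge near $0$.

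\emph{Step 1: deleting terms.} Let $W$ be the $\Q$-span of all the $u_l,v_l,\mu_l,\nu_l$, and put $\mathbb{E}:=\C(t,W,e^W)$. Adjoin the generators of $W$ one at a time, in the order listed. Each generator, or its exponential, is algebraic over the field already constructed. A generator in the span of the previous ones changes nothing. Hence $\mathrm{tr.deg}_\C\,\mathbb{E}\leq\dim W+1$.

The additive group generated by $\psi_*,\psi_1,\ldots,\psi_k$ lies in $\mathbb{E}\cap t\C[[t]]$, and its image modulo $W$ is free. Choose $\eta_1,\ldots,\eta_n$ in this group lifting a basis of the image. By (Ax), applied to the $\eta_j$ together with a basis of $W$, the series $e^{\eta_1},\ldots,e^{\eta_n}$ are algebraically independent over $\mathbb{E}$. Each term of (\ref{eq:id}) is a Laurent monomial in them over $\mathbb{E}$. Comparing constant terms, we see that \emph{(\ref{eq:id}) remains true when all terms with $\psi\notin W$ are deleted.}

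\emph{Step 2: the remaining terms.} Put $\ell_l:=L_l+u_l$ and $\kappa_l:=\Lambda_l+v_l$. We work on the compact Riemann surface of $\C(t,X_0,\ldots,X_k)$. If $X_l=1$, then $\ell_l$ and $\kappa_l$ are nonzero constants. Otherwise their branches can vanish only at the finitely many points where $X_l=e^{-L_l}$ or $X_l=\exp(L_le^{-\Lambda_l}-L_l)$. So all our functions continue analytically along every path avoiding a certain finite set.

Continue them, along one path, to a punctured neighbourhood of a pole of $X_0$, with local parameter $q=e^{-s}$. They become holomorphic functions on a half-plane $\mathrm{Re}\,s>s_0$, where $s_0$ is large. There
\begin{equation}\label{eq:form}
\ell_l=j_ls+h_l(q),
\end{equation}
with $j_l\in\Z$, $j_0>0$, and $h_l$ holomorphic at $0$.

A nonzero function of the form (\ref{eq:form}) has bounded derivative and bounded logarithmic derivative with respect to $s$. Thus $u_l'$ and $v_l'=\ell_l'/\ell_l$ are bounded. So is $\mu_l'=\kappa_l'/\kappa_l$, because $|\kappa_l|\geq1$ if $j_l\neq0$, while $\kappa_l$ is itself of the form (\ref{eq:form}) if $j_l=0$. Therefore \emph{every element of $W$ has bounded derivative on the half-plane.}

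If $j_l\neq0$, then, with $b_l:=h_l/j_l$,
\[\phi_l=\Psi_l(s+b_l(q)),\qquad\Psi_l(s):=C_ls^{1+y_l}(\log s+d_l)^{z_l},\]
for constants $C_l\neq0$ and $d_l$. We take $d_l=0$ when $z_l=0$.

If $j_l=0$, then $|\phi_l|$ is bounded or grows exponentially as $s\to+\infty$ along the real axis. Indeed, if $h_l(0)=0$, then $\ell_l$ decays exponentially and $|\kappa_l|\asymp s$, so $\phi_l\to0$. If $h_l(0)\neq0$, then $\kappa_l$ is holomorphic at $q=0$, say of order $n$, and $|\phi_l|\asymp e^{-nz_ls}$.

Along the real axis, elements of $W$ are $O(s)$, whereas $|\phi_0|/s\to\infty$ because $(y_0,z_0)\in\Theta$. Hence $\psi_*\notin W$. Now suppose that $\psi_l\in W$. Then $\phi_l\sim\phi_0$ along the real axis, so $j_l\neq0$ and $(C_l,y_l,z_l)=(C_0,y_0,z_0)$. Consequently, as $|s|\to\infty$ in the half-plane,
\[\psi_l'=\Psi_0'(s)\Bigl(\frac{d}{ds}\bigl(b_l(q)-b_0(q)\bigr)+o(1)\Bigr),\qquad|\Psi_0'(s)|\to\infty.\]
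Replace $s$ by $s+2\pi in$, which does not change $q$, and let $n\to\infty$. Since $\psi_l'$ is bounded, $b_l-b_0$ is constant.

Write $(y,z):=(y_0,z_0)$ and use $\sigma:=s+b_0(q)$ as a local variable. We have shown that $\phi_0$, and every $\phi_l$ with $\psi_l\in W$, is one of the functions
\[\chi_{r,d}(\sigma):=C_0(\sigma+r)^{1+y}\bigl(\log(\sigma+r)+d\bigr)^z\qquad(r,d\in\C;\ d=0\text{ if }z=0).\]

\emph{Step 3: the functions $\exp\chi_{r,d}$ are linearly independent over $\C$.} Consider finitely many of them. With $\sigma=e^\zeta$, they continue to a right half-plane in $\zeta$. Let $\zeta=Re^{i\theta}$ with $0\leq\theta\leq1$ and $R\to\infty$. For $(r,d)\neq(\tilde r,\tilde d)$ we have, uniformly in $\theta$,
\[\chi_{r,d}-\chi_{\tilde r,\tilde d}\sim c\,e^{y'\zeta}\zeta^{z'},\qquad c\neq0.\]
Here $(y',z')=(1+y,z-1)$ if $d\neq\tilde d$, and $(y',z')=(y,z)$ otherwise. In both cases $(y',z')\in\Theta$, so the modulus tends to infinity.

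The argument of the right-hand side is $\arg c+y'R\sin\theta+z'\theta$. For large $R$, its derivative in $\theta$ is bounded below by a positive constant and varies by a bounded factor on $[0,1]$. So the set of $\theta$ where the cosine of the argument has absolute value less than $\eps$ has measure $O(\eps)$, uniformly in $R$. Fixing a small $\eps$, we can choose $\theta=\theta(R)$ outside all these sets. The real parts of all the differences then tend to infinity in absolute value. Hence in any nontrivial linear combination of the $\exp\chi_{r,d}$ one term dominates the others, and the combination is not zero.

By Steps 1 and 2, $e^{\phi_0}$ is a linear combination of those $e^{\phi_l}$ with $l\geq1$ and $\psi_l\in W$. By Step 3, $\phi_l=\phi_0$ identically for one such $l$. Continuing back to $t=0$, we get $p_l=p_0$.
\end{proof}

We now prove Theorem \ref{thm:cri2}. Suppose that the set in question is not thin. Then for some $\delta>0$ and infinitely many $M$ it has at least $M^{2\delta}$ elements $m_0$ in $(M/4,M/2]$. Choose one solution of (\ref{eq:ineq}) for each of them.

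The numbers $b$ and $w_l(m_l)$ are at most $2w_0(m_0)$. Since $w_0\preceq w_l$ and $w_0(2R)/w_0(R)\to\infty$, we have $m_l\leq M$ for large $M$. There are only $(\log M)^{O(1)}$ possibilities for $b$, so at least $M^\delta$ of the solutions share one value $b_M$. Lemma \ref{lem:arc} therefore applies to
\[F(b;\mathbf{x}):=1-\frac{b+w_1(x_1)+\cdots+w_k(x_k)}{w_0(x_0)}.\]
Let $\mathbf{x}_M(t)$ be the resulting germs, and write $\mathbf{x}_M(0)=(m_0,\ldots,m_k)$. Let $(y_l,z_l)$ be the element of $\Theta$ belonging to $w_l$, and put
\begin{gather*}
X_l:=x_{M,l}(t)/m_l,\qquad L_l:=\log m_l,\qquad\Lambda_l:=\log\log m_l,\qquad p_l:=L_l^{1+y_l}\Lambda_l^{z_l},\\
c_*:=b_M/w_0(m_0),\qquad c_l:=w_l(m_l)/w_0(m_0).
\end{gather*}
With the notation of Lemma \ref{lem:fun} we have $\phi_l=\log\varphi(y_l,z_l;x_{M,l}(t))$, and so
\begin{equation}\label{eq:F}
F(b_M;\mathbf{x}_M(t))=1-c_*e^{\psi_*}-\sum_{l=1}^kc_le^{\psi_l}.
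\end{equation}

The moderate real sequences form an $\R$-algebra in which the negligible ones form a proper ideal. Let $\K$ be the quotient by a maximal ideal containing it. The sequences $m_l,L_l,\Lambda_l,p_l$ and their reciprocals are moderate, so their images in $\K$ are nonzero. The sequences $c_*,c_l$ are bounded.

By Lemma \ref{lem:arc}, the series $X_l$ have images in $1+t\K[[t]]$, and the image of $X_0=1+t/m_0$ is not $1$. These images are algebraic over $\K(t)$. To see this, normalize the equations in Lemma \ref{lem:arc} so that the squares of their coefficients have sum $1$; they then remain nonzero over $\K$.

Each Taylor coefficient on the right of (\ref{eq:F}) is a fixed real polynomial in $L_l^{-1},\Lambda_l^{-1},p_l,c_*,c_l$ and the coefficients of the $X_l$. Each coefficient on the left is negligible. Hence (\ref{eq:id}) holds over $\K$. By Lemma \ref{lem:fun}, there is $l\geq1$ with $(y_l,z_l)=(y_0,z_0)$ such that $p_l-p_0$ has image $0$ in $\K$.

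For this $l$ we have $w_l=xw_0$ with a constant $x\geq1$. We have $m_l\neq m_0$ for all large $M$. If $x=1$ this is a hypothesis, and if $x>1$ it follows from (\ref{eq:ineq}). Now $m_0\to\infty$, and the derivative of $\log\varphi(y_0,z_0;R)$ is at least $1/R$ for large $R$. Therefore $|p_l-p_0|\geq1/M$ for large $M$. So $p_l-p_0$ has an invertible image in $\K$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:cri3}}
The use of positive tails below is taken from \cite{BBCP,K12,K19}. We combine it with an iteration over boundedly many scales.

Adding $1$ to $f$ and $g$, we may assume that $S:=S(f)$ and $T:=S(g)$ contain $0$. Suppose that $h:=P(f,g)$ vanishes at $\beta^{-1}$, where $P\in\Z[\beta][Y,Z]$ is nonzero and has degree at most $A$ in $Y$. Multiply $P$ by $\pm Z$, and also by $Y$ if $Y$ does not occur. Then its lexicographically greatest monomial $Y^kZ^d$ has $1\leq k\leq A$, $d\geq1$ and a positive coefficient. Let $D$ be the total degree of $P$, and put
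\[W:=(k-1)S,\quad U:=kS+(d-1)T,\quad V:=W+DT,\quad\Sigma:=kS+DT.\]
The sets $W,U,V$ and $S(h)$ are contained in $\Sigma$, and $|h[j]|\ll(1+j)^D$. Outside $U\cup V$ only the monomial $Y^kZ^d$ contributes to $h$. So $h[j]\geq0$ for $j\notin U\cup V$, and $h[j]\gg1$ if in addition $j\in U+T$.

By the first assumption there is $\delta>0$ with $\lambda(\Sigma;2N)\leq N^{1-2\delta}$ for all large integers $N$. Cut $[0,N)$ into intervals $[u,u+L)$ at the points of $U\cup V$. Let $\mathcal{B}$ be the set of integers in those intervals whose left endpoint belongs to $U$. We claim that
\begin{equation}\label{eq:B}
\mathrm{Card}\,\mathcal{B}\ll N^{1-\delta}.
\end{equation}
The intervals with $L\leq N^\delta$ contribute at most $N^{1-\delta}$. If $u\in U$ and $L>N^\delta$, choose $\tau\in T$ with $L\ll\tau\leq L/2$. For $u\leq n<u+\tau$ we have, with a constant $c'>0$,
\[\sum_{j>n}h[j]\beta^{-j}\geq c'\beta^{-u-\tau}-O\bigl(N^D\beta^{-u-L}\bigr)>0.\]
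By Lemma \ref{lem:gap}, the interval $(n,n+N^\delta]$ meets $\Sigma$. At most $N^{1-\delta}$ integers $n<N$ have this property. Since $\tau\gg L$, this proves (\ref{eq:B}).

Let $G(H)$ be the number of integers in $[0,N)\cap(W+[0,H])$. Then $G(N^\delta)\ll N^{1-\delta}$. For $H\geq N^\delta$, the second assumption gives $[0,H^{1+c}]\subset S+[0,H]$. So an integer counted by $G(H^{1+c})$ lies in $U+[0,H]$, and is within $H$ of the left endpoint of its interval. It therefore belongs to $\mathcal{B}$ or to $V+[0,H]$. Hence
\[G(H^{1+c})\ll N^{1-\delta}+\lambda(T;N)^D\,G(H).\]
Choose a fixed integer $J$ with $\delta(1+c)^J\geq1$, and apply this inequality $J$ times. Since $0\in W$, we obtain
\[N\ll N^{1-\delta}\lambda(T;N)^{DJ}.\]
This is impossible because $T$ is thin.\qed

\end{document}
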